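# NON-TRIVIAL CONTACT MAPPING CLASSES WITHOUT HOLOMORPHIC CURVES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Massot and Niederkrüger found contactomorphisms, in each odd dimension at least three, which are smoothly trivial but not symplectically pseudo-isotopic to the identity. We give a short finite-dimensional proof of their theorem, including its statement about conjugacy. Beyond calculus, the argument needs only Brouwer's fixed point theorem.

## 1. Introduction

In [MN16], Massot and Niederkrüger used holomorphic curves to detect non-trivial contact mapping classes on the manifolds they had built with Wendl in [MNW13]. This note obtains the same theorem by finding a saddle point of a function on a Euclidean space. The model case is the 3-torus with the contact form $\sin(ns)\,dt+\cos(ns)\,d\theta$. For $1\le m<n$, translation by $2\pi m/n$ in the $s$-direction preserves this form and is smoothly isotopic to the identity. Giroux and Massot [GM15] showed, using convex surfaces, that no such isotopy consists of contactomorphisms.

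In higher dimensions, the circle with coordinate $\theta$ is replaced by a closed manifold $M_{\mathbf k}$ attached to a totally real number field $\mathbf k$. It carries two 1-forms $\alpha_\pm$ such that, for each $n\geq 1$,

$$\alpha_n:=\frac{1+\cos(ns)}2\,\alpha_+ +\frac{1-\cos(ns)}2\,\alpha_- +\sin(ns)\,dt$$

is a contact form on $V_{\mathbf k}:=\mathbb T^2\times M_{\mathbf k}$. Here $(s,t)$ are the coordinates on $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$. We write $\xi_n=\ker\alpha_n$. The definition of $(M_{\mathbf k},\alpha_\pm)$ is recalled in Section 4, and $\mathbf k=\mathbb Q$ gives back the 3-torus.

**Theorem 1.1** (Massot–Niederkrüger). *Let $\mathbf k$ be a totally real number field and let $1\le m<n$ be integers. The contactomorphism*

$$\Psi_{n,m}\colon (V_{\mathbf k},\xi_n)\to(V_{\mathbf k},\xi_n),\qquad (s,t,z)\mapsto\left(s+\tfrac{2\pi m}{n},t,z\right)$$

*is smoothly isotopic to the identity, but it is neither symplectically pseudo-isotopic nor contact isotopic to the identity. Moreover, some contactomorphism of $\xi_n$ is conjugate to $\Psi_{n,m}$ in $\mathrm{Diff}(V_{\mathbf k})$ without being conjugate to it in $\mathrm{Diff}(V_{\mathbf k},\xi_n)$.*

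As in [MN16], we show that a certain Lagrangian torus in the symplectization cannot be displaced. The original proof does this by combining Gromov's inhomogeneous Cauchy–Riemann equation with Hofer's bubbling analysis and a removal of singularities theorem. We observe instead that the symplectization is covered by the *standard* symplectic space $\mathbb R^N\times\mathbb R^N$, with the plane $\{x=0\}$ covering the torus. So the concave end, which is the main analytic difficulty in [MN16], requires no attention.

A compactly supported Hamiltonian lifts to a bounded function $H$ on this cover. Given a bump function $f$ on $\mathbb R^N$, a saddle point argument finds a trajectory from $\{x=0\}$ to the graph of $\nabla f$ whose action is $f(x(1))-f(0)$, up to an error of at most $\sup|H|$. If the torus were displaced, a narrow bump at the origin would have no effect on these trajectories or their actions. A very tall one then gives a contradiction.

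**Outline.** Section 2 turns pseudo-isotopies into Hamiltonian isotopies, states the non-displaceability result for tori, and describes the covering. Section 3 proves that result. Section 4 checks that it applies to $V_{\mathbf k}$ and deduces Theorem 1.1. The appendix proves the saddle point lemma. The only input taken from the literature on these examples is their definition.

**About earlier work.** Playing a bounded Hamiltonian against the size of the universal cover is an idea of Lalonde and Polterovich [LP97]; see also Py's account [Py08]. Together with the energy–capacity inequality [Hof90, LM95], it shows that $\pi_1$-injective Lagrangian tori are non-displaceable. Theorem 2.2 below is therefore not new as a statement. We prove it directly, and the bump function argument is a stripped-down relative of the proofs of that inequality by action selectors, as in [Vit92].

The function used in Section 3 comes from Chaperon's broken geodesics method [Cha84], in the form used by Chaperon and Sikorav to solve Hamilton–Jacobi equations (see [Roo18]). Lemma A.1 is a special case of Rabinowitz's saddle point theorem [Rab78]. The conjugation trick in Lemma 2.1 and the final paragraph of Section 4 follow [MN16]. Our contribution is to notice that Theorem 1.1 lies within reach of these finite-dimensional tools, and to give a short path to it. We do not recover the auxiliary results of [MN16] on general hypertight contact manifolds, which Theorem 1.1 turns out not to need.

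## 2. From pseudo-isotopies to tori covered by planes

An isotopy is a smooth family of diffeomorphisms $\Phi_t$, $t\in[0,1]$, starting at the identity. On a symplectic manifold, it is **Hamiltonian** if its generating vector field satisfies $\iota_{X_t}\omega=-dH_t$ for a smooth function $H$. We impose no condition on the support of $H$. Such an isotopy lifts to any covering space, where it is generated by the pullback of $H$.

Let $\alpha$ be a contact form on a closed manifold $V$. The symplectization is $\mathbb R\times V$ with $\lambda=e^r\alpha$ and $\omega=d\lambda$. The translation $\tau_u(r,p)=(r+u,p)$ multiplies $\omega$ by $e^u$.

**Definition** ([CE12, Section 14.5], [MN16]). A **symplectic pseudo-isotopy** is a symplectomorphism $F$ of $\mathbb R\times V$ which, for some $c>0$, is the identity on $\{r\le -c\}$ and preserves $\lambda$ on $\{r\ge c\}$.

On $\{r\ge c\}$ such a map preserves the Liouville vector field $\partial_r$. It therefore has the form $F(r,p)=(r-g(p),\varphi(p))$ there, with $\varphi^*\alpha=e^g\alpha$. One says that the contactomorphism $\varphi$ is **symplectically pseudo-isotopic to the identity**.

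**Lemma 2.1.** *If $\varphi$ is contact isotopic or symplectically pseudo-isotopic to the identity, then there is a Hamiltonian isotopy $\Phi$ of $\mathbb R\times V$ such that $\Phi_1(0,p)\in\mathbb R\times\{\varphi(p)\}$ for all $p\in V$.*

*Proof.* Given a contact isotopy $\varphi_t$ with $\varphi_t^*\alpha=e^{g_t}\alpha$, put $\Phi_t(r,p)=(r-g_t(p),\varphi_t(p))$. This isotopy preserves $\lambda$, so it is Hamiltonian with $H_t=\lambda(X_t)$.

Given a pseudo-isotopy $F$, consider the symplectomorphisms $F_u=\tau_{-u}\circ F\circ\tau_u$ for $u\in[-c,c]$. They satisfy

$$F_{-c}(0,p)=(0,p),\qquad F_c(0,p)=(-g(p),\varphi(p)),$$

and all of them are the identity on $\{r\le-2c\}$. Let $\Phi$ be the path $u\mapsto F_u\circ F_{-c}^{-1}$, reparametrized by $[0,1]$. The closed 1-forms $\iota_{X_t}\omega$ vanish on $\{r\le -2c\}$. Integrating them along the lines $\mathbb R\times\{p\}$ from $r=-2c$ gives primitives depending smoothly on $t$. Hence $\Phi$ is Hamiltonian. $\square$

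We now describe the symplectic manifolds in which these isotopies will be studied. Let $T$ be the quotient of $\mathbb R^N$ by a lattice of full rank, and let $a\colon\mathbb R^N\to\mathbb R^N$ be a local diffeomorphism, not necessarily injective. We denote by $W_a$ the manifold $\mathbb R^N\times T$, with coordinates $(x,\vartheta)$ and symplectic form

$$\omega_a=d\Big(\sum_{i=1}^N a_i(x)\,d\vartheta_i\Big).$$

**Theorem 2.2.** *Let $L=\{0\}\times T$. For every Hamiltonian isotopy $\Phi$ of $W_a$, the torus $\Phi_1(L)$ meets $L$.*

The proof, given in the next section, starts from an instance of the classical description of a Lagrangian torus fibration as a quotient of the cotangent bundle of its base. We equip $\mathbb R^{2N}$ with coordinates $(x,y)$ and the standard form $d\langle y,dx\rangle$.

**Observation 2.3.** *There is a symplectic covering map $\mathbb R^{2N}\to W_a$ which preserves the coordinate $x$.*

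*Proof.* On the universal cover $\mathbb R^N\times\mathbb R^N$ of $W_a$, set $y=-Da(x)^{\top}\vartheta$. Since $Da(x)$ is invertible for all $x$, the map $(x,\vartheta)\mapsto(x,y)$ is a diffeomorphism onto $\mathbb R^{2N}$. Moreover,

$$\langle y,dx\rangle=-\sum\vartheta_i\,da_i=\sum a_i\,d\vartheta_i-d\langle a,\vartheta\rangle .\qquad\square$$

## 3. From broken trajectories to persistence of intersections

For a smooth function $H$ on $[0,1]\times\mathbb R^{2N}$, we write $\|H\|=\sup|H|$. A **trajectory** of $H$ is a solution $\gamma=(x,y)$ of $\dot x=\partial_yH_t$, $\dot y=-\partial_xH_t$, defined on $[0,1]$ unless stated otherwise. Its **action** is

$$\mathcal A(\gamma)=\int\big(\langle y,\dot x\rangle-H_t(x,y)\big)\,dt .$$

Over a short time interval, trajectories are described by a generating function. We recall the proof because the bound on this function is essential.

**Lemma 3.1.** *Suppose $H$ has compact support. For every sufficiently short interval $[t_0,t_1]\subset[0,1]$, there is a compactly supported smooth function $h$ on $\mathbb R^{2N}$, with $|h|\le(t_1-t_0)\|H\|$, which has the following property. A trajectory goes from $(x,y)$ at time $t_0$ to $(X,Y)$ at time $t_1$ if and only if*

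$$X-x=\partial_y h(X,y),\qquad y-Y=\partial_X h(X,y),\tag{3.1}$$

*and in that case its action is $\langle y,X-x\rangle-h(X,y)$.*

*Proof.* Let $(X_t,Y_t)$ be the position at time $t$ of the trajectory leaving $(x,y)$ at time $t_0$, and let $A_t$ be its action over $[t_0,t]$. We regard these as functions of $(x,y)$. Differentiating under the integral sign and using Hamilton's equations gives

$$dA_t=\langle Y_t,dX_t\rangle-\langle y,dx\rangle .$$

If $t_1-t_0$ is smaller than a constant depending only on $H$, then for $t\in[t_0,t_1]$ the map $(x,y)\mapsto(X_t,y)$ is uniformly $C^1$-close to the identity. It is then a diffeomorphism of $\mathbb R^{2N}$, and we may define $h_t$ by

$$h_t(X_t,y)=\langle y,X_t-x\rangle-A_t.\tag{3.2}$$

This function has compact support, and

$$dh_t=\langle X_t-x,dy\rangle+\langle y-Y_t,dX_t\rangle .$$

So the endpoints of any trajectory satisfy (3.1) with $h=h_{t_1}$, and (3.2) gives the action. The converse holds because each pair $(X,y)$ comes from exactly one trajectory and (3.1) determines $x$ and $Y$ from that pair.

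Finally, differentiate (3.2) in $t$ with $(x,y)$ fixed. The term $\langle y-Y_t,\dot X_t\rangle$ appears on both sides, and what remains is $(\partial_th_t)(X_t,y)=H_t(X_t,Y_t)$. Thus $|\partial_th_t|\le\|H\|$ everywhere. Since $h_{t_0}=0$, the bound follows. $\square$

**Proposition 3.2.** *Suppose $H$ has compact support, and let $f\colon\mathbb R^N\to\mathbb R$ be a compactly supported smooth function. Then $H$ has a trajectory $\gamma=(x,y)$ such that*

$$x(0)=0,\qquad y(1)=\nabla f(x(1)),\qquad \big|\mathcal A(\gamma)+f(0)-f(x(1))\big|\le\|H\|.$$

*Proof.* Cut $[0,1]$ into $k$ intervals to which Lemma 3.1 applies, and let $h_1,\dots,h_k$ be the resulting functions. Consider the following function of $x_1,\dots,x_k,y_0,\dots,y_{k-1}\in\mathbb R^N$, where $x_0:=0$:

$$S=f(0)-f(x_k)+\sum_{j=1}^k\Big(\langle y_{j-1},x_j-x_{j-1}\rangle-h_j(x_j,y_{j-1})\Big).$$

With the notation $y_k:=\nabla f(x_k)$, its partial derivatives, for $1\le j\le k$, are

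$$\frac{\partial S}{\partial y_{j-1}}=x_j-x_{j-1}-\partial_yh_j(x_j,y_{j-1}),\qquad \frac{\partial S}{\partial x_j}=y_{j-1}-y_j-\partial_Xh_j(x_j,y_{j-1}).$$

By Lemma 3.1, at a critical point the $(x_j,y_j)$ are successive positions of a single trajectory $\gamma$. It satisfies the two boundary conditions, and the critical value is $\mathcal A(\gamma)+f(0)-f(x(1))$. So we need a critical value of $S$ in $[-\|H\|,\|H\|]$.

Write $f(x)-f(0)=\langle G(x),x\rangle$ with $G(x)=\int_0^1\nabla f(\sigma x)\,d\sigma$, and note that $G$ has bounded derivative. We introduce new coordinates

$$u_j=x_j-x_{j-1},\qquad v_j=y_{j-1}-G(x_k)\qquad(1\le j\le k).$$

The inverse change of coordinates is $x_j=u_1+\dots+u_j$ and $y_{j-1}=v_j+G(u_1+\dots+u_k)$, which has bounded derivative. Since $f(x_k)-f(0)=\sum_j\langle G(x_k),u_j\rangle$, we get

$$S=\langle u,v\rangle+R(u,v),\qquad R=-\sum_{j=1}^kh_j(x_j,y_{j-1}).$$

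Here $|R|\le\|H\|$ by Lemma 3.1, and $\nabla R$ is bounded by the chain rule. Lemma A.1 provides the required critical value. $\square$

*Proof of Theorem 2.2.* Multiply the Hamiltonian of $\Phi$ by a compactly supported function equal to $1$ near $\bigcup_t\Phi_t(L)$. This does not change $\Phi_1(L)$, so we may assume that the Hamiltonian has compact support. Let $H$ be its pullback to $\mathbb R^{2N}$ under the covering of Observation 2.3. Then $H$ is bounded, it vanishes on $\{|x|\ge\rho\}$ for some $\rho>0$, and it generates the lift of $\Phi$. In particular, the trajectories ending in a given compact set form a compact family. Let $D$ be the maximum of $|\mathcal A|$ over the trajectories ending in $\{|x|\le\rho,\ y=0\}$.

Fix $\varepsilon>0$ and choose a smooth function $f$ supported in $\{|x|<\varepsilon\}$ with

$$f(0)>\|H\|+D.$$

Set $K=\{|x|\le\rho,\ y=\nabla f(x)\}$. Choose a compactly supported smooth function $\chi\colon\mathbb R^{2N}\to[0,1]$ which equals $1$ near all trajectories of $H$ ending in $K$. Let $\gamma=(x,y)$ be the trajectory of $\chi H$ given by Proposition 3.2.

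All points with $|x|\ge\rho$ are stationary for $\chi H$, and $x(0)=0$. Hence $|x(1)|<\rho$, and $\gamma$ ends in $K$. By the choice of $\chi$ and uniqueness for ordinary differential equations, $\gamma$ is also a trajectory of $H$, with the same action.

If we had $|x(1)|\ge\varepsilon$, then $f(x(1))=0$ and $y(1)=0$, so that $|\mathcal A(\gamma)|\le D$. The inequality in Proposition 3.2 would give $f(0)\le\|H\|+D$, contrary to our choice of $f$. Therefore $|x(1)|<\varepsilon$.

Projecting $\gamma$ to $W_a$, we find a point of $\Phi_1(L)$ with $|x|<\varepsilon$. Since $\varepsilon$ is arbitrary and $\Phi_1(L)$ is compact, $\Phi_1(L)$ meets $\{x=0\}=L$. $\square$

## 4. Proof of the main theorem

We first recall the definition of the examples from [MNW13], which is also summarized in [MN16, Section 4]. On $\mathbb R^l\times\mathbb R^{l+1}$, with coordinates $(q_1,\dots,q_l;\theta_0,\dots,\theta_l)$, consider

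$$\alpha_\pm=\pm e^{q_1+\dots+q_l}\,d\theta_0+e^{-q_1}\,d\theta_1+\dots+e^{-q_l}\,d\theta_l .$$

The field $\mathbf k$, of degree $l+1$, provides lattices $\Lambda\subset\mathbb R^l$ and $\Lambda'\subset\mathbb R^{l+1}$. The lattice $\Lambda$ acts on $\mathbb R^l\times(\mathbb R^{l+1}/\Lambda')$, by translations in $q$ and linear maps in $\theta$, and this action preserves $\alpha_\pm$. The quotient is $M_{\mathbf k}$. We only use that $\mathbb R^l\times(\mathbb R^{l+1}/\Lambda')\to M_{\mathbf k}$ is a covering on which $\alpha_\pm$ are given by the formula above.

**Observation 4.1.** *The symplectization of $(V_{\mathbf k},\alpha_n)$ is symplectically covered by a manifold $W_a$, in such a way that $r$ and a real-valued lift of $s$ are two of the coordinates of $x$.*

*Proof.* Take the above covering of $M_{\mathbf k}$ and unwrap the $s$-circle. The resulting cover of $\mathbb R\times V_{\mathbf k}$ is $\mathbb R^N\times T$, where $N=l+2$ and

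$$x=(r,s,q_1,\dots,q_l),\qquad \vartheta=(t,\theta_0,\dots,\theta_l)\in T=\mathbb R^N/(2\pi\mathbb Z\times\Lambda').$$

The form $e^r\alpha_n$ pulls back to $\sum a_i(x)\,d\vartheta_i$ with

$$a(x)=e^r\big(\sin(ns),\ e^{q_1+\dots+q_l}\cos(ns),\ e^{-q_1},\dots,e^{-q_l}\big).$$

Since $\alpha_n$ is a contact form, $\sum da_i\wedge d\vartheta_i$ is non-degenerate. This says exactly that $a$ is a local diffeomorphism. $\square$

*Proof of Theorem 1.1.* Put $\beta=2\pi m/n$, so that $0<\beta<2\pi$. The map $\Psi_{n,m}$ preserves $\alpha_n$, and the translations by $\sigma\beta$ in the $s$-direction, for $\sigma\in[0,1]$, join it smoothly to the identity.

Suppose that $\Psi_{n,m}$ is symplectically pseudo-isotopic or contact isotopic to the identity. Lift the Hamiltonian isotopy of Lemma 2.1 to the cover $W_a$ of Observation 4.1. The torus $L=\{x=0\}$ lies in $\{r=0,\ s=0\}$, so the time-one map of the lift sends it into $\{s\in\beta+2\pi\mathbb Z\}$. This set is disjoint from $L$, which contradicts Theorem 2.2.

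It remains to treat conjugacy. The maps $\Theta_\sigma(s,t,z)=(s,t+\sigma\beta,z)$ preserve $\alpha_n$, so they form a contact isotopy. The diffeomorphism $A(s,t,z)=(t,-s,z)$ satisfies $A\Theta_1A^{-1}=\Psi_{n,m}$. If a contactomorphism $B$ satisfied $B\Theta_1B^{-1}=\Psi_{n,m}$, then $B\Theta_\sigma B^{-1}$ would be a contact isotopy from the identity to $\Psi_{n,m}$, which we have just excluded. $\square$

## Appendix A. Saddle points

**Lemma A.1.** *Let $S(u,v)=\langle u,v\rangle+R(u,v)$ on $\mathbb R^d\times\mathbb R^d$, where $R$ is smooth, $|R|\le C$, and $\nabla R$ is bounded. Then $S$ has a critical value in $[-C,C]$.*

*Proof.* Suppose not. Since $|\nabla S|\ge|(u,v)|-\sup|\nabla R|$ tends to infinity at infinity, $|\nabla S|$ has a positive lower bound on the closed set $\{|S|\le C\}$.

The vector field $-\nabla S/\sqrt{1+|\nabla S|^2}$ has norm at most $1$. Its flow $\eta_t$ is therefore complete and moves each point by at most $|t|$. Along this flow $S$ never increases, and it decreases at a rate bounded away from zero while $|S|\le C$. So there is a time $b>0$ such that

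$$\eta_b(\{S\le C\})\subset\{S<-C\}.$$

For $w\in\mathbb R^d$, write $\eta_b(w,-w)=(u(w),v(w))$. Since $S(w,-w)\le C$, we have $S(u(w),v(w))<-C$ for all $w$. On the other hand, the continuous map

$$w\mapsto w-\tfrac12\big(u(w)-v(w)\big)$$

takes values in the closed ball of radius $b$. By Brouwer's theorem it has a fixed point. At that point $u(w)=v(w)$, so $S(u(w),v(w))\ge|u(w)|^2-C\ge -C$, a contradiction. $\square$
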